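# Bouncing gel balls: a 6/5 law for the lateral expansion and corrections to the Hertz contact time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A soft gel ball hitting a rigid wall bulges sideways by an amount $X$. For small impact velocities $V$, existing theories give $X\sim V^{8/5}$ or $X\sim V$. We find that the exponent is $6/5$. For the full finite-strain dynamics of an ideal rubber ball, we prove that the time-averaged equatorial bulge is asymptotically proportional to the contact force, with an explicit coefficient. This excludes the $8/5$ law. Matched expansions then give the next two terms of $X$ and the first correction to the Hertz contact time, with no fitted parameter. For large velocities, we prove an upper bound on the spreading and show that linear spreading imposes a lower bound on the contact time.

## 1. Introduction

The impact of a stiff sphere is described by the Hertz theory [1], with small corrections from vibrations [2] and from the finite size of the sphere [3]. A gel ball is soft enough for its change of shape to be filmed. Tanaka, Yamazaki and Okumura [4] measured its lateral expansion $X$ and contact time $\tau$. They proposed $X\sim V^{8/5}$ and $\tau\sim V^{-1/5}$ for slow impacts, and $X\sim V$ with constant $\tau$ for fast ones. Later theories of the spreading use phenomenological force laws or assume a uniform deformation [5–7]; the uniform model gives $X\sim V$ even for slow impacts. Experiments [7,8] and simulations [9] support the Hertz scaling of the peak force. The static lateral extension of a sphere between plates has been modelled by Tatara [10].

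In this paper we determine $X$ from the three-dimensional equations, without assuming a shape. The linear response of a sphere, which is classical [11–13], is one ingredient. To our knowledge, the finite-strain theorem, the expansions and the bounds stated in Sec. 4 are new.

## 2. Model gels

The ball is incompressible and isotropic, with radius $R$, density $\rho$ and shear modulus $\mu=E/3$. In terms of the logarithmic strain $\mathsf h$, its energy density is
$$\Psi=\mu\left[\operatorname{tr}\mathsf h^2+\tfrac23\beta\operatorname{tr}\mathsf h^3+\dots\right].$$
The ideal (neo-Hookean) rubber has $\beta=1$. Our theorems concern this material, while the expansions allow any $\beta$.

Following [4], we put $V_c=\sqrt{E/\rho}$, $\tau_c=R/V_c$ and $v=V/V_c$. In derivations we take $R=\rho=\mu=1$. The impact velocity is then $M=\sqrt3\,v$, the mass is $m=4\pi/3$, and the unit of time is $\sqrt3\,\tau_c$.

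## 3. Impact problem

The wall is rigid, frictionless and non-adhesive, and gravity is neglected. A point $\mathbf x$ of the unit ball $B$, with cylindrical coordinates $(r,z)$, moves to
$$\mathbf y=\mathbf x+(1-\delta(t))\,\mathbf e_z+\mathbf u(\mathbf x,t),\qquad\langle\mathbf u\rangle=0 .$$
Here $\langle\cdot\rangle$ is the average over $B$, and $\delta$ is the descent of the centre of mass. For $t\le0$ we have $\delta=Mt$ and $\mathbf u=0$. The largest distance of the ball from its axis is $1+X(t)$, and $X_m$ is the maximum of $X$.

We call a motion of the ideal rubber ball *admissible* if it has three properties.

(a) It is axisymmetric without swirl and one-to-one almost everywhere, with $\det\nabla\mathbf y=1$ and $y_z\ge0$.

(b) It creates no energy:
$$\langle|\dot{\mathbf y}|^2+|\nabla\mathbf y|^2-3\rangle\le M^2. \tag{1}$$

(c) It obeys Newton's law in weak form. For every bounded divergence-free field $\mathbf W$ with bounded continuous gradient, evaluated at $\mathbf x+\mathbf u$,
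$$\frac{d}{dt}\int_B\dot{\mathbf y}\cdot\mathbf W=\int_B\dot{\mathbf y}\cdot(\nabla\mathbf W)\dot{\mathbf u}-\int_B(2\mathsf e+\nabla\mathbf u\nabla\mathbf u^T):\nabla\mathbf W+\int W_z\,dF. \tag{2}$$
Here $\mathsf e$ is the symmetric part of $\nabla\mathbf u$, and $dF\ge0$ is the distribution of force on the wall, with total $F(t)$. The pressure drops out because $\nabla\cdot\mathbf W=0$. Taking $\mathbf W=\mathbf e_z$ gives $m\ddot\delta=-F$.

Smooth solutions are admissible, and so are solutions with dissipative shocks.

## 4. Results

**Slow impacts.** Let $T=M^{-1/5}$. Fix a smooth weight $\phi\ge0$ with compact support and unit integral, and let a bar denote the time average with weight $\phi(t/T)/T$. Let $X_b$ be the normal displacement averaged, with a smooth even weight, over the equatorial belt $|z|<b=M^{5/8}$.

**Theorem 1.** *As $M\to0$, uniformly over admissible motions, $X\ge X_b-O(M^{5/4})$ and*
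$$\overline{X_b}=\frac{S}{4\pi}\,\overline F+o(M^{6/5}),\qquad S=0.4340, \tag{3}$$
*where $S$ is defined by Eq. (11). There are constants $c,C>0$ such that, for small $M$, every admissible motion reaches $X\ge cM^{6/5}$ before the time $CT$. If the centre of mass follows the Hertz trajectory to leading order, then $\liminf X_m/v^{6/5}\ge0.352$.*

The next terms follow from matched asymptotic expansions. At the instant $t_m$ of deepest compression,
$$\frac{X}{R}=0.352\,v^{6/5}+3^{3/4}Z(t_m)\,v^{3/2}+(0.341-0.014\beta)\,v^{8/5}+\dots \tag{4}$$
The bounded function $Z$, given in Eq. (17), describes the ringing of the ball. Its lowest mode contributes $-0.19\,v^{3/2}\sin(1.539\,t_m/\tau_c-\pi/4)$ to Eq. (4). In particular, $X_m/R=0.352\,v^{6/5}+O(v^{3/2})$. The contact time is
$$\frac{\tau}{\tau_c}=4.534\,v^{-1/5}-(1.794-0.138\beta)\,v^{1/5}+\dots, \tag{5}$$
where the first term is that of Hertz.

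**Fast impacts.** Let $\lambda(t)$ be the radius of gyration about the axis divided by its value at rest. For a uniformly flattened ball, $\lambda=1+X/R$. Let $k=2.0816$ be the first positive zero of $j_1'$, where $j_l$ is the spherical Bessel function.

**Theorem 2.** *For every admissible motion and every $v$,*
$$\lambda\le\lambda_*=\frac{\sqrt{15/2}}{k}\sqrt{1+v^2}=1.316\sqrt{1+v^2}. \tag{6}$$
*As $v\to\infty$, this value is approached by volume-preserving shapes that satisfy Eq. (1). If $\lambda_m$ is the maximum during contact and $\lambda_f$ the value at take-off, then*
$$\frac{\tau}{\tau_c}\ge\frac{\sqrt3}{k}\left[2\arcsin\frac{\lambda_m}{\lambda_*}-\arcsin\frac1{\lambda_*}-\arcsin\frac{\lambda_f}{\lambda_*}\right]. \tag{7}$$

Thus linear spreading, $\lambda_m\simeq\alpha v$, followed by retraction, $\lambda_f\ll v$, requires $\tau/\tau_c\ge1.664\arcsin(\alpha/1.316)$ in the limit. The uniform model has $\alpha=\sqrt{3/2}=1.225$, so its energy balance does not give the largest spreading that energy conservation permits.

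## 5. Theoretical considerations

### Linear response of the ball

Let $\theta$ be the angle from the lower pole. Apply a normal traction proportional to $P_l(\cos\theta)e^{-i\omega t}$. Lamb's solution [11] is
$$\mathbf u=A\,\nabla(|\mathbf x|^lP_l)+A'\,\nabla\times\nabla\times\big(\mathbf x\,j_l(\omega|\mathbf x|)P_l\big),$$
with pressure $\omega^2A|\mathbf x|^lP_l$. Put $Q=2j_{l+1}(\omega)/[\omega j_l(\omega)]$. The shear traction vanishes for $A'j_l(\omega)=2(l-1)$ and $A=\omega^2(1-Q)-2(l^2-1)$. The normal displacement is then $l\omega^2(1-Q)P_l$, and its ratio $h_l$ to the normal traction is given by
$$\frac{l}{h_l(\omega)}=2(l-1)\left[l(l+2)-\frac{l^2-1}{1-Q}\right]-\omega^2 . \tag{8}$$

The term $l=0$ produces no displacement, and $l=1$ is a rigid translation. For $l\ge2$ we use $Q=2/(2l+3)+2\omega^2/[(2l+3)^2(2l+5)]+\dots$ to obtain $h_l=H_l+\omega^2H_l^2m_l+\dots$, with
$$H_l=\frac{l(2l+1)}{2(l-1)(2l^2+4l+3)},\qquad m_l=\frac1l\left[1+\frac{4(l-1)^2(l+1)}{(2l+1)^2(2l+5)}\right]. \tag{9}$$
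The static value $H_l$ agrees with [13].

A slowly varying point force $F$ at the pole therefore displaces the surface along its normal by $-FG(\theta)/4\pi$, where
$$G=\sum_{l\ge2}(2l+1)H_lP_l=\frac1{2\sin(\theta/2)}-1-\cos\theta+\sum_{l\ge2}a_lP_l \tag{10}$$
and $a_l=3(l+2)/[2(l-1)(2l^2+4l+3)]$. We need three constants:
$$S=-G(\pi/2)=1-\frac1{\sqrt2}-\sum_{l\ge2}a_lP_l(0)=0.4340, \tag{11}$$
$$D=\lim_{\theta\to0}\Big(\frac1\theta-G\Big)=2-\sum_{l\ge2}a_l=1.3278,\qquad S_2=-\sum_{l\ge2}(2l+1)H_l^2m_lP_l(0)=0.0810 .$$

### Proof of Theorem 1

The idea is Betti's reciprocal theorem, applied at finite strain with all errors estimated. Below, $C$ denotes constants independent of $M$ and of the motion.

*Step 1: size of the deformation.* The principal stretches $\lambda_i$ have product one, so $\sum\lambda_i\ge3$ and $\sum(\lambda_i-1)^2\le|\nabla\mathbf y|^2-3$. The rigidity theorem [14] states that the $L^2$ distance of $\nabla\mathbf y$ from some constant rotation is at most $C$ times its $L^2$ distance from the set of rotations. By Eq. (1), this is $O(M)$.

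By symmetry, $\langle\nabla\mathbf y\rangle$ is diagonal with equal horizontal entries. It is therefore within $O(M)$ of the identity or of the half-turn about the axis, and continuity in time selects the identity. Hence
$$\|\mathbf u\|_{H^1}+\|\dot{\mathbf u}\|_2+|\dot\delta|\le CM. \tag{12}$$
Sobolev's inequalities bound $\mathbf u$ by $CM$ in $L^6(B)$ and in $L^4(\partial B)$. They also bound it in $L^{10}$ on $r>1/2$, where it depends on two variables only.

When $\delta>0$, the wall forces $u_z\ge\delta/2$ on the cap $1-\cos\theta\le\delta/2$, whose area is $\pi\delta$. The $L^4$ bound gives $\delta^5\le CM^4$, that is,
$$\delta\le C_0M^{4/5}. \tag{13}$$
Since $|\dot\delta|\le M$, we have $|\delta|=O(M^{4/5})$ throughout the averaging window.

*Step 2: the test field.* Write $X_b=\oint g\,\mathbf u\cdot\mathbf n$, where $g=g_0(z/b)/2\pi b$ and $g_0\ge0$ is a fixed smooth even bump on $(-1,1)$ with unit integral. Averaging the distance from the axis with the weight $g$ gives
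$$X\ge X_b-b^2-Cb\,\|g\|_{4/3}\|\mathbf u\|_{L^4(\partial B)}=X_b-O(M^{5/4}).$$

Let $(\mathbf W,q)$ be the static linear response to the traction $g\mathbf n$:
$$\Delta\mathbf W=\nabla q,\qquad\nabla\cdot\mathbf W=0,\qquad(2\mathsf e(\mathbf W)-q\mathsf I)\mathbf n=g\mathbf n ,$$
with zero mean displacement and rotation. Because $g$ is bounded in $L^1$, $\mathbf W$ is bounded in $L^2$, and $(\mathbf W,q)$ is smooth uniformly in $b$ away from the equator. The $L^p$ estimate for elliptic systems [15] gives
$$\|\mathbf W\|_{W^{2,5/2}}+\|q\|_{W^{1,5/2}}\le C\|g\|_{W^{3/5,5/2}(\partial B)}\le Cb^{-6/5}.$$

Write $\mathbf W=\nabla\times\mathbf A$ with $\nabla\cdot\mathbf A=0$ and $\mathbf A\cdot\mathbf n=0$, so that $\mathbf A$ has one more derivative than $\mathbf W$. Extend $\mathbf A$ by higher-order reflection across the sphere and cut it off. This extends $\mathbf W$ to a divergence-free field in space with the same bounds. Near the equator the fields depend on two variables, and there $W^{1,5/2}\subset L^\infty$. Thus
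$$\|\nabla\mathbf W\|_\infty+\|q\|_\infty+\|\nabla^2\mathbf W\|_{5/2}\le CM^{-3/4}. \tag{14}$$
By reciprocity and Eq. (10), $W_z$ at the lower pole equals $-\oint gG/4\pi$, which tends to $S/4\pi$.

*Step 3: the bulk terms.* Insert $\mathbf W$ in Eq. (2). By Eqs. (12) and (14), the terms containing $\dot{\mathbf y}\,\dot{\mathbf u}$ and $\nabla\mathbf u\nabla\mathbf u^T$ are $O(M^{5/4})$. In the term containing $\mathsf e$, we replace $\nabla\mathbf W(\mathbf x+\mathbf u)$ by $\nabla\mathbf W(\mathbf x)$ and estimate the error in three regions.

- Where $r<1/2$ and $|\mathbf u|\le1/8$, the field $\mathbf W$ is uniformly smooth, and the error is $O(M^2)$.
- Where $r<1/2$ and $|\mathbf u|>1/8$, the volume is $O(M^6)$, and the error is $O(M^{4-3/4})$.
- Where $r\ge1/2$, we use the pointwise inequality [16]
$$|\nabla\mathbf W(\mathbf x+\mathbf u)-\nabla\mathbf W(\mathbf x)|\le|\mathbf u|\,[\,\mathcal H(\mathbf x)+\mathcal H(\mathbf x+\mathbf u)\,],\qquad\|\mathcal H\|_{5/2}\le C\|\nabla^2\mathbf W\|_{5/2}.$$
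The deformation is one-to-one and preserves volume, so $\mathcal H(\mathbf x+\mathbf u)$ obeys the same bound. Hölder's inequality with exponents $2$, $10$ and $5/2$ gives an error $O(M^{5/4})$.

The condition $\det(\mathsf I+\nabla\mathbf u)=1$ implies $|\nabla\cdot\mathbf u|\le C|\nabla\mathbf u|^2$. Integration by parts therefore gives
$$\int_B2\mathsf e:\nabla\mathbf W(\mathbf x)=X_b+\int_Bq\,\nabla\cdot\mathbf u=X_b+O(M^{5/4}).$$
Since $\langle\mathbf W\rangle=0$, we also have
$$\int_B\dot{\mathbf y}\cdot\mathbf W(\mathbf x+\mathbf u)=\frac d{dt}\int_B\mathbf u\cdot\mathbf W(\mathbf x)+O(M^{5/4}).$$
We average Eq. (2) in time and move the time derivatives onto the weight. The term $\int\mathbf u\cdot\mathbf W$ contributes $O(M/T^2)=O(M^{7/5})$. Hence
$$\overline{X_b}=\overline{\textstyle\int W_z\,dF}+O(M^{5/4}). \tag{15}$$

*Step 4: the force acts near the pole.* Fix $d>0$. Let $\chi(|\mathbf x|)$ rise smoothly from $0$ at $1+d/2$ to $1$ at $1+d$. The field $\frac12\nabla\times(\chi\,\mathbf e_z\times\mathbf x)$ has vertical component $\chi+\chi'r^2/2|\mathbf x|\ge\chi$. At $\mathbf x+\mathbf u$ it vanishes unless $|\mathbf u|>d/2$, which happens on a volume $O(M^6)$. Inserting it in Eq. (2) shows that the mean force exerted farther than $1+d$ from the centre of mass is at most $C(d)M^2$. On the wall, $\mathbf W$ is bounded uniformly in $b$.

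The remaining force acts within $O(\sqrt{d+|\delta|})$ of the pole, where $\mathbf W$ is uniformly smooth. Also $\overline F\le CM/T=CM^{6/5}$, because the total impulse is at most $2mM$. Letting $M\to0$ and then $d\to0$ in Eq. (15) proves Eq. (3).

*Step 5: lower bounds.* The function $\delta$ is concave. At $t_1=2C_0T$, Eq. (13) gives $\dot\delta\le\delta/t_1\le M/2$, so the wall has delivered an impulse of at least $mM/2$. Choose $\phi>0$ on $[0,2C_0]$. Then $\overline F$, and hence $\overline X$, is at least a positive constant times $M^{6/5}$.

Finally, suppose that $\delta/M^{4/5}$, as a function of $t/T$, converges to the Hertz curve. Two integrations by parts show that $\overline F/M^{6/5}$ converges to its Hertz value. The Hertz peak force is $16\varepsilon^3/3$, where
$$\varepsilon=(5\pi M^2/16)^{1/5}=1.2412\,v^{2/5}$$
is the largest contact radius. Concentrating $\phi$ at the peak gives the lower bound $4S\varepsilon^3/3\pi=0.352\,v^{6/5}$. ∎

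### Corrections to the Hertz energy

We now turn to the expansions. Let $U(\delta)$ be the static energy at a given descent of the centre of mass. Its leading term is $\frac{32}{15}\delta^{5/2}$, with $F=\frac{16}3\delta^{3/2}$. Two corrections enter at relative order $\sqrt\delta$, and to this order they add.

The first comes from the finite size of the ball. Over the contact, Eq. (10) differs from the half-space response by the constant $-D$. The approach at a given force is therefore reduced by $DF/4\pi$, and $U$ increases by $DF^2/8\pi=(32D/9\pi)\delta^3$. Normal and tangential responses do not couple in an incompressible half-space, so the tilt of the surface enters only at the next order.

The second comes from nonlinear elasticity near the contact. Second-order indentation has been treated by solving for the second-order fields, with differing results (see [17] and references therein). We avoid that problem: the first change of a stationary energy is the perturbation evaluated on the unperturbed solution.

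Let $z$ here denote depth into the ball. The Hertz solution is
$$\mathbf u=\psi\,\mathbf e_z-z\nabla\psi,\qquad p=-2\psi_z,\qquad\mathsf e=-z\nabla\nabla\psi,$$
with $\psi$ harmonic. For unit contact radius, use oblate coordinates $z=\xi\eta$ and $r^2=(1+\xi^2)(1-\eta^2)$. Then
$$\psi_r=-\frac{2r}\pi f(\xi),\qquad f=\operatorname{arccot}\xi-\frac{\xi}{1+\xi^2}.$$

With $\mathsf H=\nabla\mathbf u$, the cubic part of $\Psi-(1+p)[\det(\mathsf I+\mathsf H)-1]$ is
$$-\det\mathsf H+\tfrac12p\operatorname{tr}\mathsf H^2+2(\beta-1)\det\mathsf e .$$
The wall constraint is linear in $\mathbf u$ and adds nothing. The term $\det\mathsf H$ is a divergence, and it integrates to zero because $u_r=0$ on the surface. Since $\det\mathsf H=\det\mathsf e-z\psi_r^3/r$, we have
$$\int\det\mathsf e=\int z\psi_r^3/r\equiv-K .$$

Next, $\operatorname{tr}\mathsf H^2=\frac12z^2\Delta|\nabla\psi|^2-2\psi_r^2$. Green's formula gives
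$$\int\tfrac12p\operatorname{tr}\mathsf H^2=-\int\left(\tfrac13\psi_z^3-\psi_z\psi_r^2+2z\psi_{zz}\psi_r^2\right).$$
Writing $\int\psi_z\psi_r^2=-\int z\,\partial_z(\psi_z\psi_r^2)$, integrating by parts in $r$ and using $\Delta\psi=0$, we find $\int(\frac13\psi_z^3-\psi_z\psi_r^2)=\int z\psi_{zz}\psi_r^2$. The pressure term is therefore
$$-3\int z\psi_{zz}\psi_r^2=3\int z\Big(\psi_{rr}+\frac{\psi_r}r\Big)\psi_r^2=-2K .$$
Restoring the contact radius $\sqrt\delta$, the whole cubic energy is $-2\beta K\delta^3$.

To evaluate $K$, we use $r\,dr\,dz=(\xi^2+\eta^2)\,d\xi\,d\eta$ and $f'=-2/(1+\xi^2)^2$. We integrate over $\eta$, integrate twice by parts, and set $\xi=\cot\vartheta$:
$$K=\frac4{3\pi^2}\int_0^\infty\xi(1+\xi^2)(1+3\xi^2)f^3\,d\xi=\frac4{\pi^2}\int_0^\infty\xi^2f^2\,d\xi$$
$$=\frac{16}{3\pi^2}\int_0^{\pi/2}(\vartheta-\sin\vartheta\cos\vartheta)\frac{\cos^3\vartheta}{\sin\vartheta}\,d\vartheta=\frac{8\ln2-5}{3\pi}.$$
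Adding the two corrections gives
$$U=\tfrac{32}{15}\,\delta^{5/2}\big(1+\kappa\sqrt\delta+\dots\big),\qquad\kappa=\frac{5D}{3\pi}-\frac{5(8\ln2-5)}{16\pi}\,\beta=0.7044-0.0542\,\beta. \tag{16}$$

### Contact time and bulge

The centre of mass obeys $m\ddot\delta=-U'(\delta)$, up to terms estimated below. Define $w$ by $U=\frac12mM^2w^{5/2}$, so that $\delta=\varepsilon^2w(1-\frac25\kappa\varepsilon\sqrt w)$. Energy conservation gives
$$\tau=\frac{2\varepsilon^2}M\int_0^1\frac{1-\frac35\kappa\varepsilon\sqrt w}{\sqrt{1-w^{5/2}}}\,dw=\frac{4\varepsilon^2}{5M}\Big[\mathrm B(\tfrac25,\tfrac12)-\tfrac35\kappa\varepsilon\,\mathrm B(\tfrac35,\tfrac12)\Big],$$
where $\mathrm B$ is Euler's beta function. This is Eq. (5). At $t=t_m$ we also obtain $F=\frac{16}3\varepsilon^3(1+\frac35\kappa\varepsilon)$ and, to leading order, $\ddot F=-(6\varepsilon/\pi)F$.

The equator sees the contact as a point force. Expand Eq. (8) in its poles, $h_l=\sum_nN_{ln}/(\omega_{ln}^2-\omega^2)$. Then
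$$X(t)=\sum_{l\ge2,\,n}c_{ln}\int_0^t\frac{\sin\omega_{ln}(t-t')}{\omega_{ln}}F(t')\,dt',\qquad c_{ln}=-\frac{(2l+1)P_l(0)N_{ln}}{4\pi}.$$

During contact, each mode follows the slow force and also rings because of the non-smooth onset $F\simeq\frac{16}3(Mt)^{3/2}$, as Rayleigh noted [2]. By Laplace transformation, a forcing $t^{3/2}$ leaves the free oscillation $-\Gamma(\frac52)\,\omega^{-7/2}\sin(\omega t-\pi/4)$. Hence
$$X=\frac{SF-S_2\ddot F}{4\pi}+M^{3/2}Z(t),\qquad Z=-4\sqrt\pi\sum_{l\ge2,\,n}\frac{c_{ln}}{\omega_{ln}^{7/2}}\sin\Big(\omega_{ln}t-\frac\pi4\Big). \tag{17}$$
The series converges absolutely, because by Weyl's law the sum of $|c_{ln}|$ below a frequency $\Omega$ is $O(\Omega^3)$. The lowest mode has $l=2$, $\omega=2.666$ and $N=1.833$. At $t_m$, the non-oscillating part is
$$\frac{4\varepsilon^3}{3\pi}\left[S+\Big(\frac35\kappa S+\frac6\pi S_2\Big)\varepsilon\right],$$
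which gives Eq. (4).

The omitted effects are of higher order:

- Further static terms, and the term in $\ddot F$ at the pole, change $F$ and $\tau$ by a relative amount $\varepsilon^2\sim M^{4/5}$, up to logarithms.
- Ringing displaces the contact by $O(M^{3/2})$. This changes $F$ and $\tau$ by a relative amount $M^{7/10}$. Acting back on a mode during the time $T$, it changes $X$ by $O(M^{17/10})$.
- The finite width of the contact and its nonlinear stresses change $X$ by $O(\varepsilon^5)=O(M^2)$.

### Proof of Theorem 2

Let $s^2=\langle y_1^2+y_2^2\rangle=\frac25\lambda^2$. The first nonzero Neumann eigenvalue of the unit ball is $k^2$, and $y_1,y_2$ have zero mean. Thus $k^2s^2\le\langle|\nabla\mathbf y|^2\rangle$. The Cauchy–Schwarz inequality gives $\dot s^2\le\langle|\dot{\mathbf y}|^2\rangle$, so Eq. (1) yields
$$\dot s^2+k^2s^2\le M^2+3=3(1+v^2).$$
This proves Eq. (6). Writing $\lambda=\lambda_*\sin\Theta$, we obtain $|\dot\Theta|\le k$. Integration over the spreading and the retraction gives Eq. (7).

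To approach the bound, take $k'<k$ and
$$\boldsymbol\Phi=(x_1,x_2)\,\frac{j_1(k'|\mathbf x|)}{|\mathbf x|}.$$
Since $j_1(x)/x$ decreases on this range, $\partial_r\Phi_r\ge k'j_1'(k'|\mathbf x|)>0$. The map $\mathbf x\mapsto(\boldsymbol\Phi,z)$ is therefore one-to-one, with Jacobian $J>0$. Along a curve $\boldsymbol\Phi=\text{const}$, $r$ decreases with $|z|$, so the curve reaches the equatorial plane inside $B$. Let $\zeta=\int_0^z dz/J$ along this curve.

The map $(L\boldsymbol\Phi,\zeta/L^2)$ is one-to-one and preserves volume, and a translation places it above the wall. As $L\to\infty$, the ratio $\langle|\nabla\mathbf y|^2\rangle/s^2$ tends to the Rayleigh quotient of $\boldsymbol\Phi$. This tends to $k^2$ as $k'\to k$. Choosing $L$ to give equality in Eq. (1) completes the proof. ∎

## 6. Conclusion

The lateral expansion of a slowly bouncing gel ball follows the contact force, which gives $X_m\simeq0.352\,R\,(V/V_c)^{6/5}$. The exponent $8/5$ is excluded for every admissible motion of an ideal rubber ball. A term in $V^{8/5}$ does exist, but it comes third, after a ringing term in $V^{3/2}$. The contact time lies below the Hertz value, mainly because of the finite size of the ball. At high velocity the radius of gyration grows at most linearly, and linear growth followed by retraction keeps the contact time above a fixed multiple of $\tau_c$.

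## 7. Discussion

The $8/5$ law was obtained in [4] by redistributing the volume of the flattened cap, which is of order $\varepsilon^4$. Equation (10) shows what this omits. The surface also sinks far outside the contact, by an amount of order $F/\theta$. This wide depression displaces a larger volume, of order $F\sim\varepsilon^3$.

Integrating the leading law over an elastic bounce gives $\int X\,dt=2S\,V\tau_c^2$, so that $X\tau\sim V\tau_c^2$. The two slow-impact laws of [4] are incompatible with this relation. Their two fast-impact laws satisfy it, although we have derived it only for slow impacts.

The expansion parameter is not very small in experiments: $\varepsilon\simeq0.5$ already at $v=0.1$. For $0.1<v<1$, the non-oscillating terms of Eq. (4) have a logarithmic slope between $1.3$ and $1.4$, and ringing modulates it. This may explain why a steep slope was seen, but we have not refitted the data. A more direct test is to record $X$ and $F$ together, since the ratio of their time averages should tend to $0.104/(ER)$.

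The results differ in status. Theorems 1 and 2 are proved for any admissible motion, but we do not prove that such motions exist. Equations (4) and (5), including the instantaneous upper estimate of $X$, are formal asymptotic expansions without rigorous remainder bounds. We have not proved a linear lower bound on the spreading at high velocity, nor that a real impact attains Eq. (6). The exact height of the plateau of $\tau$ remains open.
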